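\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\oT}{\overline{\mathcal T}}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{On the least cardinalities of quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We show that the quantum cluster character of any
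module over a hereditary algebra over a finite field is a nonnegative
combination of theta functions. The coefficients of a theta function
are therefore lower bounds for the cardinalities of quiver
Grassmannians, and we prove that they are the exact minima for large
multiples of any dimension vector. In rank two, wild and non
skew-symmetric types included, this describes the coefficients of the
quantum greedy basis as least numbers of submodules, with finitely
many exceptions in each row of coefficients.

\bigskip

\begin{center}{\bf Introduction}\end{center}
\medskip

Let $\Lambda$ be a finite dimensional hereditary algebra over
$k=\mathbb F_q$ with $n$ simple modules, for instance the path algebra
of an acyclic quiver, and let $\langle-,-\rangle$ be its Euler form.
For a finite dimensional module $M$ and $e\in\mathbb N^n$ we write
$Gr_e(M)$ for the finite set of submodules of $M$ with dimension
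vector $e$.

If $M$ has no self-extensions, then by Qin \cite{Qin} and Rupel
\cite{Rup} the numbers $|Gr_e(M)|$ are, up to powers of $q^{1/2}$, the
coefficients of a quantum cluster monomial. These monomials belong to
the basis of theta functions (see \cite{GHKK},\cite{Man},\cite{DM}).
In rank two they also belong to the quantum greedy basis of Lee, Li,
Rupel and Zelevinsky \cite{LLRZ1},\cite{LLRZ2}, whose classical limit
is the theta basis by \cite{CGM}. These bases also have elements for
the dimension vectors which carry no rigid module. The problem we
consider is to find what their coefficients count.

In \cite{CE} Cerulli Irelli and Esposito answer this in the classical
limit for the Kronecker quiver, by taking the smooth parts of the
Grassmannians, and in \cite{Dup} Dupont treats affine quivers. In
\cite{Bri} Bridgeland describes the theta functions attached to one
chamber by framed quiver moduli. For wild algebras we know of no
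description in terms of submodules, even in rank two. General modules
do not give one, since their Grassmannians can be curves of positive
genus.

We show that the answer is a minimum. Let $\Theta^\delta(e)$ be the
coefficients of the theta function of weight
$\delta=\langle-,d\rangle$, in the normalization of Section 3. Our
results are the following.

a) Every module $M$ with dimension vector $d$ satisfies
$$|Gr_e(M)|\geq\Theta^\delta(e)\qquad\text{for all }e,$$
and the difference is an explicit sum of nonnegative terms
(Theorem 3.3).

b) Given $d$ and $e$, for every large $N$ some module with dimension
vector $Nd$ attains the bound at all dimension vectors $\leq e$
(Theorem 4.5).

c) In rank two the $\Theta^\delta(e)$ are the quantum greedy
coefficients (Theorem 5.3). Given $r$, for all but finitely many $d$
one module attains the bound at every $e$ whose entry at the source is
at most $r$ (Theorem 5.4).

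The inequality has no exceptions, but we prove equality only in these
ranges. We do not know whether each single bound is attained for all
$d$ and $e$.

\section{\bf Facts on hereditary algebras and torsion pairs}

Modules are finite dimensional, and inside a linear or bilinear form a
module stands for its dimension vector. We write $U\leq e$ if
$\underline{\dim}\,U\leq e$ componentwise. There are finitely many
such $U$ up to isomorphism. Let $S_1,\dots,S_n$ be the simple modules
and put
$$d_i=\dim_k\End(S_i),\qquad a_U=|\Aut(U)|,$$
$$\langle U,V\rangle=\dim_k\Hom(U,V)-\dim_k\Ext^1(U,V).$$

A {\it weight} is a linear form $m:\mathbb Z^n\to\mathbb Z$ with
$m(S_i)\in d_i\mathbb Z$ for all $i$. Examples are
$\langle-,f\rangle$ and
$$f^*=\langle f,-\rangle-\langle-,f\rangle\qquad(f\in\mathbb Z^n).$$
A {\it presentation} is a morphism $\sigma:J^0\to J^1$ of injective
modules. Its weight is $\langle-,J^0\rangle-\langle-,J^1\rangle$, and
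every weight occurs in this way. Put $\sigma_U=\Hom(U,\sigma)$. An
exact sequence $0\to U'\to U\to U''\to0$ gives an exact sequence
\begin{multline}\label{snake}
0\to\ker\sigma_{U''}\to\ker\sigma_U\to\ker\sigma_{U'}\\
\to\coker\sigma_{U''}\to\coker\sigma_U\to\coker\sigma_{U'}\to0.
\end{multline}

The next lemma is standard (see \cite{ARS} for a) and \cite{Rie}
for b)).

\begin{lemma}
{\rm a)} The functor $\Ext^1(V,-)$ is right exact, and we have
$|\Ext^1(V,X)|=|\Hom(\tau^{-1}X,V)|$, where $\tau$ is the
Auslander-Reiten translation.

{\rm b)} (Riedtmann's formula) Let $\alpha(W,U)$ be an isomorphism
invariant of pairs $U\subseteq W$, and let $W_\xi$ be the middle term
of $\xi\in\Ext^1(V,U)$. In each total dimension vector we have
$$\sum_{[W]}\frac1{a_W}\sum_{U\subseteq W}\alpha(W,U)=
\sum_{[U],[V]}\frac1{a_Ua_V|\Hom(V,U)|}\sum_{\xi\in\Ext^1(V,U)}\alpha(W_\xi,U).$$
\end{lemma}

Let $z:\mathbb Z^n\to\mathbb R$ be linear. Denote by $\cT_z$
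(respectively $\oT_z$) the class of modules all of whose nonzero
quotients have $z<0$ (respectively $z\leq0$). Denote by $\cF_z$
(respectively $\oF_z$) the class of modules all of whose nonzero
submodules have $z>0$ (respectively $z\geq0$). The modules in
$\cS_z=\oT_z\cap\oF_z$ are called $z$-{\it semistable}.

\begin{lemma}
{\rm a)} $(\cT_z,\oF_z)$ and $(\oT_z,\cF_z)$ are torsion pairs. The
category $\cS_z$ is closed under kernels, cokernels and extensions.
Its simple objects are called $z$-stable.

{\rm b)} Let $\kappa(U)=\dim_kU$. Every module has a filtration whose
factors, starting from the submodule, lie in
$\cS_{z-\mu_1\kappa},\dots,\cS_{z-\mu_l\kappa}$ with
$\mu_1<\dots<\mu_l$.

{\rm c)} Consider a finite dimensional hereditary algebra over an
algebraically closed field, a weight $\theta$ and $U\in\cS_\theta$.
Then $\sigma_U$ is bijective for some presentation $\sigma$ of weight
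$N\theta$ with $N\geq1$.
\end{lemma}

For a) see \cite{BKT}. Part b) is the Harder-Narasimhan filtration
(see \cite{Rei}). Part c) combines King's criterion \cite{King} with
the theorem that semi-invariants of quivers are spanned by the
determinants $\det\sigma_U$ (see \cite{DW},\cite{SV}).

\section{\bf Identities for generating series}

We work in the algebra of formal sums $A=\sum_{e\in\mathbb N^n}A(e)y^e$
with real coefficients and product
$$y^ey^f=q^{-\langle f,e\rangle}y^{e+f}.$$
We write $A\equiv_eA'$ if $A(g)=A'(g)$ for all $g\leq e$. A weight $m$
defines an automorphism $s_m:y^e\mapsto q^{m(e)}y^e$, and
\begin{equation}\label{comm}
y^eA=s_{e^*}(A)\,y^e.
\end{equation}
For a class of modules $\mathcal X$ and a module $M$ put
$$E_{\mathcal X}=\sum_{[U],\,U\in\mathcal X}\frac{y^U}{a_U},\qquad
A^M=\sum_e|Gr_e(M)|\,y^e,$$
and let $E$ be the series of the class of all modules. The following
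identities go back to Reineke \cite{Rei}.

\begin{lemma}
{\rm a)} For functions $\alpha,\beta$ on isomorphism classes
$$\Big(\sum_{[U]}\alpha(U)\frac{y^U}{a_U}\Big)\Big(\sum_{[V]}\beta(V)\frac{y^V}{a_V}\Big)
=\sum_{[W]}\Big(\sum_{U\subseteq W}\alpha(U)\beta(W/U)\Big)\frac{y^W}{a_W}.$$

{\rm b)} $E=E_\cT E_\cF$ for every torsion pair $(\cT,\cF)$, and
$E_{\oF_z}=E_{\cS_z}E_{\cF_z}$.

{\rm c)} $\sum_{[W]}|\Hom(W,M)|\,y^W/a_W=EA^M$.
\end{lemma}

\begin{proof} Part a) is Lemma 1.1 b). Part b) follows from a) and the
uniqueness of the torsion submodule. For c) sort the morphisms by
their kernels and apply a).
\end{proof}

\begin{lemma} Let $\cW$ be a full subcategory closed under kernels,
cokernels and extensions, and let $m$ be a weight which is nonnegative
on $\cW$. Then $E_\cW^{-1}s_m(E_\cW)$ has nonnegative coefficients, and
it is supported on dimension vectors of modules in $\cW$.
\end{lemma}

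\begin{proof} Let $m$ be the weight of $J^0\to J^1$. For a simple
object $S$ of $\cW$ both $\Hom(S,J^0)$ and $\Hom(S,J^1)$ are vector
spaces over the field $\End(S)$, so $m_S=m(S)/\dim_k\End(S)$ lies in
$\mathbb N$. The category of ind-objects of $\cW$ is locally finite,
so the object $\bigoplus_SS^{m_S}$ has an injective hull $J$ there
(see \cite{Gab}). By exactness $\dim_k\Hom(U,J)=m(U)$ for all
$U\in\cW$. Sorting the morphisms $U\to J$ by their kernels we get
$s_m(E_\cW)=E_\cW\sum_Xy^X$, where $X$ runs over the subobjects of $J$
of finite length.
\end{proof}

Fix now a torsion pair $(\cT,\cF)$. For a module $X$ put
$$B_X=\sum_{[U],\,U\in\cT}|\{\varphi:U\twoheadrightarrow X\mid\ker\varphi\in\cF\}|\,\frac{y^U}{a_U},$$
$$C_X=\sum_{[V],\,V\in\cF}|\{\psi:\tau^{-1}X\to V\mid\coker\psi\in\cT\}|\,\frac{y^V}{a_V}.$$
The main identity of this section holds without any assumption on $M$.

\begin{proposition} Let $M$ be a module and $\delta=\langle-,M\rangle$. Then
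$$E_\cF\,A^M\,s_\delta(E_\cF)^{-1}=\sum_{X\subseteq M}B_X\,s_\delta(C_{M/X}).$$
In particular the left side has nonnegative coefficients.
\end{proposition}

\begin{proof} For $\xi\in\Ext^1(V,U)$ we have the exact sequence
$$0\to\Hom(V,M)\to\Hom(W_\xi,M)\to\Hom(U,M)\to\Ext^1(V,M),$$
whose last map is $\varphi\mapsto\varphi\xi$. For fixed $\varphi$ the
map $\xi\mapsto\varphi\xi$ has cokernel $\Ext^1(V,\coker\varphi)$ by
Lemma 1.1 a). Hence
\begin{align*}
\sum_\xi|\Hom(W_\xi,M)|&=|\Hom(V,M)|\sum_{\varphi:U\to M}|\{\xi\mid\varphi\xi=0\}|\\
&=q^{\delta(V)}\,|\Ext^1(V,U)|\sum_{\varphi:U\to M}|\Ext^1(V,\coker\varphi)|.
\end{align*}
Apply Lemma 1.1 b) to the sum in Lemma 2.1 c), with $U$ the torsion
submodule of $W$, and sort the maps $\varphi$ by their images $X$.
We obtain $EA^M=\sum_{X\subseteq M}B'_X\,s_\delta(C'_{M/X})$, where
$$B'_X=\sum_{[U],\,U\in\cT}|\{U\twoheadrightarrow X\}|\frac{y^U}{a_U},\qquad
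C'_X=\sum_{[V],\,V\in\cF}|\Hom(\tau^{-1}X,V)|\frac{y^V}{a_V}.$$

An epimorphism $U\to X$ is the same as a submodule $U'\in\cT$ of $U$
together with an epimorphism $U/U'\to X$ with kernel in $\cF$. Here
$U'$ is the torsion part of the kernel, and $U\in\cT$ if and only if
$U/U'\in\cT$. So $B'_X=E_\cT B_X$ by Lemma 2.1 a).

Dually, a morphism $\tau^{-1}X\to V$ is the same as a submodule $V'$
with $V/V'\in\cF$ together with a morphism $\tau^{-1}X\to V'$ with
cokernel in $\cT$, and $V\in\cF$ if and only if $V'\in\cF$. So
$C'_X=C_XE_\cF$. It remains to write $E=E_\cT E_\cF$ and to cancel
$E_\cT$.
\end{proof}

\begin{remark} If $M$ is injective, then $C_{M/X}=1$ and this is the
kind of identity used by Nagao \cite{Nag} and Bridgeland \cite{Bri}.
For the Kronecker quiver and $\cF$ generated by the simple projective
module it corresponds to the reflection recursion of Sz\'ant\'o
\cite{Sz}.
\end{remark}

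\section{\bf The recursion}

Call a linear form $z$ {\it generic} if $z(f)\neq0$ for all nonzero
$f\in\mathbb Z^n$. The hyperplanes $f^\perp$ with $0\neq f\leq e$,
$f\in\mathbb N^n$, cut the space of linear forms into open cones, which
we call {\it $e$-chambers}.

Fix a weight $\delta$. For a series $A$ and a generic $z$ put
$$A_z=E_{\cF_z}\,A\,s_\delta(E_{\cF_z})^{-1}.$$
The coefficients $A_z(g)$ with $g\leq e$ depend only on the $e$-chamber
of $z$. If $z$ is negative on all simple modules, then $A_z=A$.

\begin{lemma} Let $z,z'$ be generic points of two $e$-chambers having a
common facet in $f^\perp$, where $0\neq f\leq e$. Let $w$ be a point of
the relative interior of this facet.

{\rm a)} There is a series $\Phi$ with constant term $1$, supported on
$\mathbb Rf$, such that $A_z\equiv_e\Phi^{-1}A_{z'}s_\delta(\Phi)$ for
all $A$.

{\rm b)} Let $m=\delta+e^*$ and suppose $m(f)z'(f)\geq0$. Then
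$$A_z(e)=A_{z'}(e)+\sum_h\beta_hA_{z'}(e-h),$$
where $h\leq e$ runs over the nonzero dimension vectors of
$w$-semistable modules. The numbers $\beta_h$ are nonnegative and
independent of $A$, and they vanish if $m(f)=0$.
\end{lemma}

\begin{proof} Let $\cW$ consist of the modules of $\cS_w$ whose stable
factors have dimension vectors in $\mathbb Rf$. On modules $\leq e$ it
agrees with $\cS_w$. On such modules the torsion free class is $\oF_w$
on the side where $f$ is positive and $\cF_w$ on the other side. By
Lemma 2.1 b), part a) holds with $\Phi=E_\cW$ if $z'(f)>0$ and with
$\Phi=E_\cW^{-1}$ if $z'(f)<0$.

For $h\in\mathbb Rf$ we have $h^*(f)=0$, so \eqref{comm} gives
$$\Phi^{-1}y^{e-h}s_\delta(\Phi)=\Phi^{-1}s_m(\Phi)\,y^{e-h}.$$
If $m(f)=0$, then $\Phi^{-1}s_m(\Phi)=1$. If $m(f)>0$, Lemma 2.2
applies to this series. If $m(f)<0$, it equals
$s_m(E_\cW^{-1}s_{-m}(E_\cW))$, because series supported on
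$\mathbb Rf$ commute, and Lemma 2.2 applies to $-m$.
\end{proof}

We define
$$\lambda_e(A)=A_z(e),\quad\text{for $z$ in an $e$-chamber whose closure contains }\delta+e^*.$$
Any two such chambers are joined by a sequence of adjacent ones,
separated by hyperplanes containing $\delta+e^*$. So $\lambda_e(A)$ is
well defined by Lemma 3.1 b). The next theorem is the usual way of
reading off the coefficients in a theta basis (compare
\cite[Section 6]{GHKK}).

\begin{theorem}
{\rm a)} Let $z$ be generic and $m=\delta+e^*$. Then
\begin{equation}\label{rec}
A_z(e)=\lambda_e(A)+\sum_w\sum_h\beta_{w,h}\,A_{w+\eta m}(e-h),\qquad\beta_{w,h}\geq0.
\end{equation}
Here $w$ runs over the points where the half line $z+\mathbb R_{>0}m$
passes from one $e$-chamber to another, $h$ is as in Lemma 3.1 b), and
$\eta>0$ is small with all $w+\eta m$ generic.

{\rm b)} There is a unique series $\Theta^\delta$ with
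$\lambda_0(\Theta^\delta)=1$ and $\lambda_e(\Theta^\delta)=0$ for
$e\neq0$. Its coefficients are nonnegative.

{\rm c)} Every series satisfies
$A=\sum_h\lambda_h(A)\,\Theta^{\delta+h^*}y^h$.
\end{theorem}

\begin{proof} a) Suppose a point of the half line lies on $f^\perp$ and
$g^\perp$ with $f,g$ independent. Then $m(f)\neq0$ and $z$ vanishes on
$m(g)f-m(f)g$, which is impossible. So the half line crosses one facet
at a time, always towards the side where $f$ has the sign of $m(f)$.
It ends in an $e$-chamber whose closure contains $m$, and all but
countably many of its points are generic. Now apply Lemma 3.1 b) at
each crossing.

b) The difference $\lambda_e(A)-A(e)$ is a linear combination of the
$A(g)$ with $g\leq e$, $g\neq e$. Hence the numbers $\lambda_e(A)$ can
be prescribed freely, and they determine $A$. By \eqref{rec} and
induction on $e$ we have $\Theta^\delta_z(e)\geq0$ for every generic
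$z$.

c) Put $\Theta=\Theta^{\delta+h^*}$ and form $\Theta_z$ with the weight
$\delta+h^*$. By \eqref{comm} we have
$E_{\cF_z}\Theta y^hs_\delta(E_{\cF_z})^{-1}=\Theta_zy^h$. Since
$\delta+e^*=(\delta+h^*)+(e-h)^*$, it follows that
$\lambda_e(\Theta y^h)$ is $1$ for $e=h$ and $0$ otherwise. So all
$\lambda_e$ agree on the two sides.
\end{proof}

Iterating \eqref{rec} writes $\Theta^\delta$ as a sum over broken
lines. Thus $\Theta^\delta$ is the theta function of weight $\delta$
for the stability scattering diagram of $\Lambda$, with its leading
monomial removed. For path algebras that diagram is the cluster
scattering diagram (see \cite{Bri},\cite{DM}). We will not use this
fact. In rank two we make the identification directly in Section 5.

We can now prove the lower bound.

\begin{theorem} Let $M$ be any module and $\delta=\langle-,M\rangle$.
Then $\lambda_h(A^M)\geq0$ for all $h$, and
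$$|Gr_e(M)|=\Theta^\delta(e)+\sum_{0\neq h\leq e}q^{-\langle h,e-h\rangle}\,\lambda_h(A^M)\,\Theta^{\delta+h^*}(e-h).$$
In particular $|Gr_e(M)|\geq\Theta^\delta(e)$.
\end{theorem}

\begin{proof} For generic $z$ the pair $(\cT_z,\cF_z)$ is a torsion
pair. So $\lambda_h(A^M)$ is the coefficient of $y^h$ on the right
side of Proposition 2.3, for $z$ close to $\delta+h^*$. It is
nonnegative, and it is $1$ for $h=0$. Now use Theorem 3.2 b), c).
\end{proof}

\section{\bf Modules with the least number of submodules}

Fix $e\in\mathbb N^n$. A presentation $\sigma$ of weight $\delta$ will
be called {\it optimal} if $\sigma_U$ is injective for all $U\leq e$ in
$\oT_\delta$ and surjective for all $U\leq e$ in $\oF_\delta$. We first
construct optimal presentations by restriction of scalars. This uses
the finiteness of $k$ in an essential way.

\begin{lemma} For every weight $\theta$ there is an optimal
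presentation of weight $N_0\theta$ for some $N_0\geq1$.
\end{lemma}

\begin{proof} Consider the finitely many nonzero modules $W\leq e$ which
lie in $\cS_{\theta-\mu\kappa}$ for $\mu=\theta(W)/\kappa(W)$. In
Lemma 1.2 b) all $\mu_i$ are $\geq0$ for a module in $\oF_\theta$, and
all are $\leq0$ for a module in $\oT_\theta$. By \eqref{snake} it
suffices to find $\sigma$ of weight $N_0\theta$ such that every
$\sigma_W$ has maximal rank.

The algebra $\Lambda\otimes\bar k$ is hereditary, and weights extend to
it by extending scalars in presentations. The module $W\otimes\bar k$ is
again $(\theta-\mu\kappa)$-semistable, since its torsion submodule is
Galois stable and so descends to $k$. By Lemma 1.2 c) there is a
presentation over $\bar k$ of weight $N(\theta-\mu\kappa)$, with
$N\mu\in\mathbb Z$, which is bijective on $W\otimes\bar k$. We have
$\kappa=\langle-,I\rangle$ for the injective module
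$I=\Hom_k(\Lambda,k)$. Adding $|N\mu|$ copies of $I\otimes\bar k$ to the
source or to the target gives a presentation of weight $N\theta$ which
has maximal rank on $W\otimes\bar k$.

By taking direct powers we make $N$ the same for all $W$. By adding
identity maps we place all these presentations in one space
$\Hom(J^0,J^1)\otimes\bar k$, with $J^0,J^1$ injective
$\Lambda$-modules. Each $W$ then imposes a nonempty open condition on
this space. Choose a point $\sigma$ satisfying all of them. It is
defined over a finite extension $k'$ of $k$. As a map of
$\Lambda$-modules, $\sigma:J^0\otimes k'\to J^1\otimes k'$ is a
presentation of weight $[k':k]N\theta$. It has maximal rank on each
$W$, because $\Hom(W,J^i\otimes k')=\Hom(W,J^i)\otimes k'$.
\end{proof}

Fix such a presentation $\rho:R^0\to R^1$ of weight $N_0\theta$, and let
$W_1,\dots,W_s$ be the $\theta$-stable modules $\leq e$. The
manipulation of Schur complements in the next proof is borrowed from
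the theory of universal localization \cite{Sch}.

\begin{lemma} For every weight $\gamma$ there is a presentation with
weight in $\gamma+\mathbb NN_0\theta$ which has maximal rank on each
$W_i$.
\end{lemma}

\begin{proof} Let $\Sigma$ be the class of presentations with weight in
$\mathbb NN_0\theta$ which are bijective on every $W_i$. It contains
$\rho$. For injective modules $J,J'$ let $\mathcal R(J,J')$ be the set
of tuples of maps
$$\big(\zeta_{W_i}-\beta_{W_i}\pi_{W_i}^{-1}\alpha_{W_i}:\Hom(W_i,J)\to\Hom(W_i,J')\big)_i,$$
where $\pi:K^0\to K^1$ is in $\Sigma$ and $\alpha:J\to K^1$,
$\beta:K^0\to J'$, $\zeta:J\to J'$ are morphisms. These maps are linear
over $D_i=\End(W_i)$. The sets $\mathcal R$ are closed under sums, by
using $\pi\oplus\pi'$. They are also closed under composition: the
tuple given by $(\pi,\alpha,\beta,\zeta)$ followed by the one given by
$(\pi',\alpha',\beta',\zeta')$ is given by
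$$\begin{pmatrix}\pi&0\\ \alpha'\beta&\pi'\end{pmatrix},\qquad
\begin{pmatrix}\alpha\\ \alpha'\zeta\end{pmatrix},\qquad
\begin{pmatrix}\zeta'\beta&\beta'\end{pmatrix},\qquad\zeta'\zeta.$$

Thus $\mathcal R(I,I)$ is an algebra acting on $X_i=\Hom(W_i,I)$, and it
contains the image of $\End(I)$. Since $\Hom(-,I)$ is a duality, a
submodule of $X_i$ has the form $\Hom(\overline W,I)$ for a quotient
$\overline W$ of $W_i$. It is stable under all $\beta\rho^{-1}\alpha$,
so $\rho_{W_i}^{-1}$ maps $\Hom(\overline W,R^1)$ into
$\Hom(\overline W,R^0)$. Hence $\rho_{\overline W}$ is bijective and
$\theta(\overline W)=0$, so $\overline W$ is $0$ or $W_i$. Therefore
the $X_i$ are simple. By the same duality they are pairwise
nonisomorphic, with endomorphism rings $D_i$.

The density theorem gives $\mathcal R(I,I)=\prod_i\End_{D_i}(X_i)$.
Passing to summands of powers of $I$, we see that $\mathcal R(J,J')$
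consists of all tuples of $D_i$-linear maps. Choose $J,J'$ with
$\gamma=\langle-,J\rangle-\langle-,J'\rangle$ and a tuple of maps of
maximal rank. Then
$\left(\begin{smallmatrix}\pi&\alpha\\ \beta&\zeta\end{smallmatrix}\right)$
is the required presentation.
\end{proof}

\begin{proposition} Let $\theta,\gamma$ be weights. Suppose that
$\gamma\geq0$ on all $\theta$-stable modules $\leq e$, or that
$\gamma\leq0$ on all of them. Then for every large $N$ there is an
optimal presentation of weight $N\theta+\gamma$.
\end{proposition}

\begin{proof} All the modules on which we evaluate presentations are
$\leq e$. Let $\sigma^1:J^0\to J^1$ be given by Lemma 4.2. We enlarge
it twice.

Let $u:(R^0)^l\to J^1$ have a basis of $\Hom(R^0,J^1)$ as its
components and put
$$\sigma^2=\begin{pmatrix}\sigma^1&u\\0&\rho^{\oplus l}\end{pmatrix}:K^0\to K^1.$$
We claim that $\sigma^2_W$ is surjective for $W\in\cF_\theta$. Let $W'$
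be the intersection of the kernels of all $\varphi\in\ker\rho_W$. Then
$W/W'$ embeds in a power of $\ker\rho$, so it lies in $\cF_\theta$ by
the optimality of $\rho$. Thus $\rho_W$ and $\rho_{W/W'}$ are both
surjective, and they have the same kernel. This gives $\theta(W')=0$,
so $W'=0$. Since $J^1$ is injective, every map $W\to J^1$ is then a sum
of maps factoring through elements of $\ker\rho_W$. So $u_W$ maps
$(\ker\rho_W)^l$ onto $\Hom(W,J^1)$, which proves the claim.

Next let $u':K^0\to(R^1)^{l'}$ have a basis of $\Hom(K^0,R^1)$ as its
components and put
$$\sigma=\begin{pmatrix}\sigma^2&0\\u'&\rho^{\oplus l'}\end{pmatrix}.$$
It is still surjective on $\cF_\theta$ and of maximal rank on each
$W_i$. We claim that $\sigma_W$ is injective for $W\in\cT_\theta$. Let
$(\varphi,\chi)$ be in its kernel and put $W'=\ker\varphi$. Every map
$W/W'\to R^1$ extends to $K^0$, so its composite with $W\to W/W'$ lies
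in the image of $\rho_W$. By \eqref{snake} we get
$\coker\rho_W\cong\coker\rho_{W'}$. Let $W''$ be the torsion part of
$W'$ for $(\oT_\theta,\cF_\theta)$. As $\rho$ is surjective on
$W'/W''$, we also have $\coker\rho_{W'}\cong\coker\rho_{W''}$. Both
$\rho_W$ and $\rho_{W''}$ are injective, so $\theta(W/W'')=0$. This
forces $W''=W$. Hence $\varphi=0$, and then $\chi=0$.

These three properties of $\sigma$ persist if we add copies of $\rho$.
Applying the construction to $\gamma+j\theta$ for $0\leq j<N_0$, we
obtain such a presentation of weight $\delta=N\theta+\gamma$ for every
large $N$. We may assume that $\delta(f)$ has the sign of $\theta(f)$
whenever $f\leq e$ and $\theta(f)\neq0$.

Let $U\in\oF_\delta$. Then $U\in\oF_\theta$, so $U$ has a submodule
$U'\in\cS_\theta$ with $U/U'\in\cF_\theta$, and
$\gamma(U')=\delta(U')\geq0$. Under either hypothesis on $\gamma$ it
follows that $\gamma\geq0$ on every stable factor of $U'$. So $\sigma$
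is surjective on these factors and on $U/U'$, hence on $U$. The
argument for $U\in\oT_\delta$ is dual.
\end{proof}

\begin{lemma} Suppose that all indecomposable projective modules are
$\leq e$. Let $d\in\mathbb N^n$ and let $\sigma$ be an optimal
presentation of weight $\delta=\langle-,d\rangle$. Then $M=\ker\sigma$
has dimension vector $d$. Moreover $A^M_z\equiv_e1$ whenever the
closure of the $e$-chamber of $z$ contains $\delta$.
\end{lemma}

\begin{proof} Submodules of projective modules are projective, so all
projective modules lie in $\oF_\delta$. Hence $\sigma$ is onto. So $M$
has dimension vector $d$, and $\sigma_U$ has kernel $\Hom(U,M)$ and
cokernel $\Ext^1(U,M)$.

On modules $\leq e$ we have $\cT_z\subseteq\oT_\delta$ and
$\cF_z\subseteq\oF_\delta$. Therefore $\Hom(U,M)=0$ for $U\leq e$ in
$\cT_z$, and $\Hom(\tau^{-1}M,V)=0$ for $V\leq e$ in $\cF_z$. In
Proposition 2.3 this gives $B_X\equiv_e0$ for $X\neq0$, while $B_0=1$
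and $C_M\equiv_e1$.
\end{proof}

\begin{theorem} Let $d,e\in\mathbb N^n$ and $\theta=\langle-,d\rangle$.
For every large $N$ there is a module $M$ with dimension vector $Nd$
such that $A^M\equiv_e\Theta^{N\theta}$. In particular
$$\Theta^{N\theta}(e)=\min\{|Gr_e(M)|\mid\underline{\dim}\,M=Nd\}.$$
\end{theorem}

\begin{proof} We may enlarge $e$ so that Lemma 4.4 applies. By
Proposition 4.3 with $\gamma=0$ there is an optimal presentation of
weight $N\theta$. Let $M$ be its kernel and let $0\neq h\leq e$. For
large $N$ the weight $N\theta+h^*$ has the sign of $\theta$ on every
$f\leq e$ with $\theta(f)\neq0$. So an $e$-chamber whose closure
contains $N\theta+h^*$ also has $N\theta$ in its closure. Lemma 4.4
gives $\lambda_h(A^M)=0$, and both statements follow from Theorem 3.3.
\end{proof}

\begin{remark} The first statement can fail for $N=1$. Take the four
subspace quiver over $\mathbb F_2$ and $d=(2;1,1,1,1)$. For each of the
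six vectors $e$ of the form $(1;1,1,0,0)$, up to the order of the
leaves, some module has empty $Gr_e$, so $\Theta^\theta(e)=0$. But
among any four vectors of $\mathbb F_2^2$ two lie on a common line, so
no module attains all six bounds.
\end{remark}

\section{\bf Formulas for the least cardinalities in rank two}

Let $k_i=\mathbb F_{q^{d_i}}$ for $i=1,2$, and let $H$ be a
$k_1$-$k_2$-bimodule, central over $k$, of dimension $b\geq1$ over $k_1$
and $c\geq1$ over $k_2$. We take the algebra $\Lambda$ whose modules are
the $k_2$-linear maps $M_1\otimes_{k_1}H\to M_2$. For $d_1=d_2=1$ this
is the Kronecker algebra with $b=c$ arrows. We have $bd_1=cd_2$ and
$$\langle e,f\rangle=d_1e_1f_1+d_2e_2f_2-bd_1e_1f_2.$$
Let $v>0$ satisfy $v^{2c}=q^{d_1}$, so that $v^{2b}=q^{d_2}$. Put
$v_1=v^c$, $v_2=v^b$ and
$$G^l_i(u)=\sum_{j=0}^l\qb lj_{v_i}u^j\qquad(l\in\mathbb N),$$
where the Gaussian coefficients are the symmetric ones.

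Fix $a=(a_1,a_2)$ with $a_1,a_2>0$ and put $D(p,r)=ca_1r-ba_2p$. The
quantum greedy element $X[a_1,a_2]$ of \cite{LLRZ1},\cite{LLRZ2} has
coefficients $g_a(p,r)$ with $p,r\geq0$. They are Laurent polynomials,
which we evaluate at $v$, and we put $g_a(p,r)=0$ for $p<0$. Their
defining recurrence says that $g_a(0,0)=1$ and that for
$(p,r)\neq(0,0)$ the following hold.

(G1) If $D(p,r)\leq0$, then $u^p$ has coefficient $0$ in
$\sum_jg_a(j,r)u^j\big/G_2^{\max(a_2-cr,0)}(u)$.

(G2) If $D(p,r)\geq0$, then $u^r$ has coefficient $0$ in
$\sum_jg_a(p,j)u^j\big/G_1^{\max(a_1-bp,0)}(u)$.

We give linear forms the coordinates $z_i=z(S_i)/d_i$. Then
$$\delta=\langle-,a\rangle=(a_1-ba_2,a_2),\qquad e^*=(be_2,-ce_1).$$
For $e=(r,a_2-p)$ we have $\delta+e^*=(a_1-bp,a_2-cr)$. We will also use
$$\Delta(e)=\det(e^*,\delta)=D(ce_1-e_2,e_1),\qquad
Y^e=q^{\langle e,a-e\rangle/2}y^e.$$
Let $\Phi_i$ be the series $E_{\mathcal X}$ of the class of direct
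powers of $S_i$.

\begin{lemma} If $m=\delta+e^*$ has $m_i\geq0$, then
$\Phi_i^{-1}Y^es_\delta(\Phi_i)=\sum_j\qb{m_i}j_{v_i}Y^{e+jS_i}$.
\end{lemma}

\begin{proof} By \eqref{comm} the left side is
$\Phi_i^{-1}s_m(\Phi_i)Y^e$. The proof of Lemma 2.2 gives
$$\Phi_i^{-1}s_m(\Phi_i)=\sum_jq^{d_ij(m_i-j)/2}\qb{m_i}j_{v_i}y^{jS_i}.$$
Since $d_im_i=\delta(S_i)+\langle e,S_i\rangle-\langle S_i,e\rangle$, we
have
$$d_ij(m_i-j)-2j\langle e,S_i\rangle=\langle e+jS_i,a-e-jS_i\rangle-\langle e,a-e\rangle,$$
and the formula follows.
\end{proof}

The next lemma is a form of the angular momentum argument of
\cite{CGM}.

\begin{lemma} Let $z$ be generic with $z_2>0$. Let $e\neq0$ and suppose
that $m=\delta+e^*$ has $m_2>0$. If $\Theta^\delta_z(e)\neq0$, then
$e_2\leq ce_1$, and the numbers $\Delta(e)$, $\det(\delta,z)$ and
$\det(m,z)$ are nonzero and have the same sign.
\end{lemma}

\begin{proof} Induction on $e$. Since $z$ is generic,
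$\det(m,z)\neq0$. Let $\varepsilon$ be its sign. Write $x\succ x'$ if
$\det(x,x')$ has sign $\varepsilon$. This relation is transitive on the
open upper half plane, which contains $\delta$.

By \eqref{rec} there are a point $w=z+tm$ with $t>0$, the dimension
vector $h\neq0$ of a $w$-semistable module, and $z'=w+\eta m$ with
$\Theta^\delta_{z'}(e-h)\neq0$. Both $w$ and $z'$ lie in the upper half
plane, and $z'\succ w\succ z$. A $w$-semistable module has no summand
$S_2$, so $h_2\leq ch_1$ and $h_1>0$. Both $h^*$ and $w$ vanish on $h$,
so $h^*$ is a negative multiple of $w$.

Put $m'=m-h^*$. Then $m'_2>0$ and $\det(m',w)=\det(m,z)$. So
$m'\succ w$, and also $m'\succ z'$ because $\eta$ is small. If $e=h$,
then $\delta=m'\succ w$. Otherwise the induction hypothesis applies to
$z'$ and $e-h$, with the same sign $\varepsilon$, and gives
$\delta\succ z'\succ w$. In both cases $\delta\succ z$, and $\Delta(h)$
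has sign $\varepsilon$, being a positive multiple of $\det(\delta,w)$.
Adding the statements for $h$ and $e-h$ completes the proof.
\end{proof}

\begin{theorem} For all $e\in\mathbb N^2$ we have
$\Theta^\delta(e)=q^{\langle e,a-e\rangle/2}\,g_a(a_2-e_2,e_1)$.
\end{theorem}

\begin{proof} Write $\Theta=\Theta^\delta=\sum g(p,r)Y^{(r,a_2-p)}$. For
$e=(r,a_2-p)$ and $m=\delta+e^*$ we have
\begin{equation}\label{D}
D(p,r)=a_2m_1-a_1m_2=\Delta(e)-ba_2m_2.
\end{equation}
Consider the three series
$$\Theta'=\Phi_2\Theta s_\delta(\Phi_2)^{-1},\quad
\Theta''=\Phi_1\Theta s_\delta(\Phi_1)^{-1},\quad
\Theta'''=\Phi_2\Theta''s_\delta(\Phi_2)^{-1}.$$
We have $\Theta_z=\Theta$ on the quadrant $z_1,z_2<0$, and
$\Theta_z=\Theta''$ on the quadrant $z_1>0>z_2$. Since
$E=\Phi_2\Phi_1$, we have $\Theta_z=\Theta'''$ on the quadrant
$z_1,z_2>0$. Finally $\Theta'(e)=\Theta_z(e)$ for $z=(-1,\eta)$ with
$\eta>0$ small and irrational. We make three observations.

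(i) If $m_1\leq0$ and $m_2\leq0$, then $e\neq0$ and
$\Theta(e)=\lambda_e(\Theta)=0$.

(ii) Suppose $m_2=a_2-cr>0$. Apply Lemma 5.2 with $z=(-1,\eta)$. It
shows that a nonzero $e'=(r,cr-p')$ in the support of $\Theta'$ has
$p'\geq0$ and $D(p',r)=\Delta(e')>0$. By Lemma 5.1 and the symmetry of
the Gaussian coefficients,
$$\sum_pg(p,r)u^p=G_2^{m_2}(u)\sum_{p'\geq0}g'(p',r)u^{p'},$$
where $g'(p',r)$ is the coefficient of $Y^{(r,cr-p')}$ in $\Theta'$.
This proves (G1) for $g$ when $m_2>0$. For $r=0$ it gives $g(0,0)=1$.

(iii) Suppose $m_1>0$ and $\Theta''(e)\neq0$. We claim that $D(p,r)<0$
or $(p,r)=(0,0)$. If $m_2\leq0$, then
$\Theta''(e)=\lambda_e(\Theta)=0$, so we must have $m_2>0$. By Lemma 5.1
we can write $e=e'+jS_2$ with $0\leq j\leq m_2$ and
$\Theta'''(e')\neq0$. By \eqref{D}
$$D(p,r)=\Delta(e')-ba_2(m_2-j).$$
If $e'\neq0$, then Lemma 5.2 with $z=(1,\eta)$ gives $\Delta(e')<0$. If
$e'=0$, then $r=0$ and $p=a_2-j\geq0$. This proves the claim.

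For $m_1>0$ Lemma 5.1 shows that the coefficient of $u^r$ in
$\sum_jg(p,j)u^j/G_1^{m_1}(u)$ is that of $Y^e$ in $\Theta''$. So (iii)
proves (G2) when $m_1>0$. It also shows that $g(p,r)=0$ for $p<0$,
since then $m_1>0$ and $D(p,r)>0$ for all $r$.

The remaining cases are (G1) with $m_2\leq0$ and (G2) with $m_1\leq0$.
In both of them \eqref{D} gives $m_1,m_2\leq0$, so they follow
from (i). Hence $g=g_a$.
\end{proof}

\begin{theorem}
{\rm a)} Every module $M$ with dimension vector $a$ satisfies
$$|Gr_e(M)|\geq q^{\langle e,a-e\rangle/2}\,g_a(a_2-e_2,e_1)\qquad\text{for all }e\in\mathbb N^2.$$

{\rm b)} Let $r\geq1$. For all but finitely many $a$ there is a module
$M$ with dimension vector $a$ for which equality holds at every $e$
with $e_1\leq r$.
\end{theorem}

\begin{proof} Part a) follows from Theorems 3.3 and 5.3.

b) Put $e=(r,cr)$. Both indecomposable projective modules are $\leq e$.
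We first show that all but finitely many weights have an optimal
presentation. The closure of an $e$-chamber is a cone spanned by two
weights $\theta,\theta'$. Two weights in this cone never have opposite
signs on a vector $f\leq e$, so the direct sum of optimal presentations
of these weights is optimal. The hypothesis on $\gamma$ in
Proposition 4.3 always holds for $\theta$ and for $\theta'$, since the
dimension vectors of the stable modules lie on one ray.

Every weight in the cone is $N\theta+N'\theta'+\gamma$ with
$N,N'\in\mathbb N$ and $\gamma$ in a fixed finite set of weights of the
cone. Choose $L$ such that all $N\theta+\gamma$ and $N'\theta'$ with
$N,N'\geq L$ have optimal presentations. Direct sums settle the case
$N,N'\geq L$. If $N'<L$, then $N'\theta'+\gamma$ takes finitely many
values, and Proposition 4.3 applies for large $N$. The case $N<L$ is
symmetric.

Now choose a radius larger than the lengths of all $h^*$ with
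$h\leq e$. For all but finitely many $a$ the weight $\delta$ has an
optimal presentation, and the disc of this radius around $\delta$ meets
at most one line $f^\perp$ with $0\neq f\leq e$. Let $M$ be the kernel
of the presentation. By Lemma 4.4 we have $A^M_{z'}\equiv_e1$ for a
generic $z'$ close to $\delta$.

Let $0\neq h\leq e$. If the disc meets no line, or if
$h\in\mathbb Rf$, then $\delta+h^*$ lies in the closure of the
$e$-chamber of $z'$, so $\lambda_h(A^M)=0$. Otherwise Lemma 3.1 a) gives
$A^M_z(h)=0$ for every generic $z$ in the disc, and again
$\lambda_h(A^M)=0$. By Theorem 3.3 we get $A^M\equiv_e\Theta^\delta$.

It remains to treat the vectors $(j,l)$ with $j\leq r$ and $l>cr$. If
$a_2\leq cj$, then $l>a_2$ and both sides vanish. Suppose $a_2>cj$. The
series $A'=\Phi_2A^Ms_\delta(\Phi_2)^{-1}$ is given by Proposition 2.3
with $\cF$ the class of powers of $S_2$. There every $C_X$ is $1$,
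because $\tau^{-1}X$ has no projective summand, and the modules in $\cT$
have no summand $S_2$. So $A'(j,l)=0$ for $l>cj$. The same holds for
$\Theta'$ by (ii) above. Since $A'\equiv_e\Theta'$, these two series
agree at all $(j,l)$, and hence so do $A^M$ and $\Theta^\delta$.
\end{proof}

\begin{remark} Quantum greedy coefficients can have negative terms. For
$(b,c)=(2,3)$ and $a=(3,4)$ it is computed in \cite{LLRZ1} that
$g_a(2,1)=v^2-1+v^{-2}$. With $d_1=3$ and $d_2=2$, Theorem 5.4 a) says
that every module with dimension vector $(3,4)$ has at least $q^2-q+1$
submodules with dimension vector $(1,2)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ARS} {\it M. Auslander, I. Reiten, S. Smal\o}, Representation
Theory of Artin Algebras. Cambridge Stud. in Adv. Math. 36 (Cambridge
Univ. Press 1995).
\bibitem{BKT} {\it P. Baumann, J. Kamnitzer, P. Tingley}, Affine
Mirkovi\'c-Vilonen polytopes. Publ. Math. IH\'ES 120 (2014), 113-205.
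\bibitem{Bri} {\it T. Bridgeland}, Scattering diagrams, Hall algebras
and stability conditions. Algebr. Geom. 4 (2017), 523-561.
\bibitem{CE} {\it G. Cerulli Irelli, F. Esposito}, Geometry of quiver
Grassmannians of Kronecker type and applications to cluster algebras.
Algebra Number Theory 5 (2011), 777-801.
\bibitem{CGM} {\it M. W. Cheung, M. Gross, G. Muller, G. Musiker,
D. Rupel, S. Stella, H. Williams}, The greedy basis equals the theta
basis: a rank two haiku. J. Combin. Theory Ser. A 145 (2017), 150-171.
\bibitem{DM} {\it B. Davison, T. Mandel}, Strong positivity for quantum
theta bases of quantum cluster algebras. Invent. Math. 226 (2021),
725-843.
\bibitem{DW} {\it H. Derksen, J. Weyman}, Semi-invariants of quivers
and saturation for Littlewood-Richardson coefficients. J. Amer. Math.
Soc. 13 (2000), 467-479.
\bibitem{Dup} {\it G. Dupont}, Transverse quiver Grassmannians and
bases in affine cluster algebras. Algebra Number Theory 4 (2010),
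599-624.
\bibitem{Gab} {\it P. Gabriel}, Des cat\'egories ab\'eliennes. Bull.
Soc. Math. France 90 (1962), 323-448.
\bibitem{GHKK} {\it M. Gross, P. Hacking, S. Keel, M. Kontsevich},
Canonical bases for cluster algebras. J. Amer. Math. Soc. 31 (2018),
497-608.
\bibitem{King} {\it A. D. King}, Moduli of representations of finite
dimensional algebras. Quart. J. Math. Oxford 45 (1994), 515-530.
\bibitem{LLRZ1} {\it K. Lee, L. Li, D. Rupel, A. Zelevinsky}, Greedy
bases in rank 2 quantum cluster algebras. Proc. Natl. Acad. Sci. USA
111 (2014), 9712-9716.
\bibitem{LLRZ2} {\it K. Lee, L. Li, D. Rupel, A. Zelevinsky}, The
existence of greedy bases in rank 2 quantum cluster algebras. Adv.
Math. 300 (2016), 360-389.
\bibitem{Man} {\it T. Mandel}, Scattering diagrams, theta functions,
and refined tropical curve counts. J. London Math. Soc. 104 (2021),
2299-2334.
\bibitem{Nag} {\it K. Nagao}, Donaldson-Thomas theory and cluster
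algebras. Duke Math. J. 162 (2013), 1313-1367.
\bibitem{Qin} {\it F. Qin}, Quantum cluster variables via Serre
polynomials. J. Reine Angew. Math. 668 (2012), 149-190.
\bibitem{Rei} {\it M. Reineke}, The Harder-Narasimhan system in quantum
groups and cohomology of quiver moduli. Invent. Math. 152 (2003),
349-368.
\bibitem{Rie} {\it Ch. Riedtmann}, Lie algebras generated by
indecomposables. J. Algebra 170 (1994), 526-546.
\bibitem{Rup} {\it D. Rupel}, Quantum cluster characters for valued
quivers. Trans. Amer. Math. Soc. 367 (2015), 7061-7102.
\bibitem{Sch} {\it A. Schofield}, Representations of Rings over Skew
Fields. LMS Lecture Note Series 92 (Cambridge Univ. Press 1985).
\bibitem{SV} {\it A. Schofield, M. Van den Bergh}, Semi-invariants of
quivers for arbitrary dimension vectors. Indag. Math. 12 (2001),
125-138.
\bibitem{Sz} {\it Cs. Sz\'ant\'o}, On the cardinalities of Kronecker
quiver Grassmannians. Math. Z. 269 (2011), 833-846.
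\end{thebibliography}
\end{document}
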